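\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\newtheorem*{introthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Fcal}{\mathcal F}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\sm}{\setminus}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ini}{Ini}
\DeclareMathOperator{\Ter}{Ter}

\begin{document}
\title{Infinite strict gammoids\\ without the infinite Menger theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
Consider a digraph with a distinguished set of sinks. Afzali, Law and M\"uller showed that the vertex sets which can be linked onto these sinks are the bases of a matroid exactly when no alternating comb is present. Their proof rests on the Aharoni--Berger theorem, that is, on Menger's theorem for arbitrary infinite digraphs.

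We give a short proof from the definitions, valid for digraphs of any cardinality. It replaces the Aharoni--Berger theorem by a back-and-forth construction of length $\omega$, and it finds the comb by one extremal choice.
\end{abstract}

\section{Introduction}
Strict gammoids go back to Perfect \cite{Per68} and Mason \cite{Mas72}. One starts from a \emph{dimaze}, a digraph together with a set of sinks called \emph{exits}, and calls a vertex set \emph{linkable} if disjoint directed paths lead from all its vertices to exits. In a finite dimaze the linkable sets are the independent sets of a matroid, and the bases are the sets linkable \emph{onto} the exits. For infinite matroids, as axiomatized by Bruhn et al.\ \cite{BDKPW}, both statements can fail. Afzali, Law and M\"uller \cite{ALM} found the obstruction, the \emph{alternating comb} (see Section~\ref{sec:prelim}), and proved the following.

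\begin{introthm}
The sets linkable onto the exits of a dimaze are the bases of a matroid if and only if the dimaze contains no alternating comb. In that case a set is independent in this matroid if and only if it is linkable.
\end{introthm}

The proof in \cite{ALM} obtains the augmentation axiom from Gr\"unwald's alternating walks \cite{Gru38}. It builds the comb by following the stages of an algorithmic proof of Pym's linkage theorem \cite{Pym69}. For the maximality axiom it invokes the theorem of Aharoni and Berger \cite{AB09}, which settled the Erd\H{o}s--Menger conjecture and whose long proof accounts for nearly all of the depth of the argument.

The proof given here quotes no theorem about graphs or linkages. It makes two simplifications. First, given two families of disjoint paths, we consider the least set of a certain kind. Its minimality yields both the linkage theorem and the comb, and the augmentation axiom follows at once. Second, the absence of combs makes the Aharoni--Berger theorem unnecessary. It suffices to know how to choose \emph{one} path without obstructing the others. If the natural candidate for a separator were not linkable, then choosing such paths alternately forwards and backwards would produce a comb after $\omega$ steps. No induction on cardinals is needed.

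Several ingredients are adapted from earlier work. The comb in Lemma~\ref{lem:linkage} is the one constructed in \cite{ALM}, and the final verification of the maximality axiom follows the outline of that paper. Short proofs of Pym's theorem were given by Diestel and Thomassen \cite{DT06}. Ours uses its connection with stable matchings (see Fleiner \cite{Fle03}), and the step that excludes a cycle is a rotation in the sense of Irving and Leather \cite{IL86}. Waves are due to Aharoni \cite{Aha87}, and Lemma~\ref{lem:augment} is a form of the classical augmenting path argument. Lemma~\ref{lem:path}, on choosing one path, is a version of the result of \cite[Section~6]{AB09}. The maximal set $T$ and the countable closure in its proof come from there; we give a complete, shorter proof which needs no quotient webs.

\bigskip
Section~\ref{sec:prelim} fixes the terminology. In Section~\ref{sec:linkage} we compare two families of paths and deduce the augmentation axiom. Section~\ref{sec:waves} shows how to choose one path. Section~\ref{sec:IM} contains the back-and-forth construction, the maximality axiom and the proof of Theorem~\ref{thm:main}.

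\section{Preliminaries}\label{sec:prelim}
We abbreviate $I\cup\{x\}$ and $I\sm\{x\}$ to $I+x$ and $I-x$.

\begin{defi}[\cite{BDKPW}]
A family $\Ical$ of subsets of a set $V$ is the family of \emph{independent sets} of a \emph{matroid} if it has the following properties.
\begin{enumerate}
\item[(I1)] The empty set is in $\Ical$.
\item[(I2)] $\Ical$ is closed under taking subsets.
\item[(I3)] If $I,I'\in\Ical$, and $I'$ is maximal in $\Ical$ while $I$ is not, then $I+x\in\Ical$ for some $x\in I'\sm I$.
\item[(IM)] If $I\in\Ical$ and $I\subseteq X\subseteq V$, then $I$ is contained in a maximal element of $\Ical\cap 2^X$.
\end{enumerate}
The maximal elements of $\Ical$ are the \emph{bases}.
\end{defi}

Throughout, $D$ is a digraph with vertex set $V$, and $N^+(v)$ is the set of out-neighbours of $v$. Paths are finite and directed, may be trivial, and are identified with their vertex sets. We write $Pv$ and $vP$ for the segments of $P$ up to and from $v$, and $PvQ$ for $Pv$ followed by $vQ$. For a family $\Pcal$ of disjoint paths, $V(\Pcal)$, $\Ini(\Pcal)$ and $\Ter(\Pcal)$ are its sets of vertices, initial vertices and terminal vertices.

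\begin{defi}
A \emph{dimaze} is a pair $(D,B_0)$, where $B_0\subseteq V$ consists of vertices of out-degree $0$, the \emph{exits}. A \emph{linkage from} $I$ is a family $\Pcal$ of disjoint paths with $\Ini(\Pcal)=I$ and $\Ter(\Pcal)\subseteq B_0$. If there is one, $I$ is \emph{linkable}. If there is one with $\Ter(\Pcal)=B_0$, then $I$ is \emph{linkable onto} $B_0$.
\end{defi}

The linkable sets satisfy (I1) and (I2). By adding the unused exits to a linkage as trivial paths, we see that
\begin{equation}\label{eq:onto}
\text{every linkable set is contained in a set linkable onto $B_0$.}
\end{equation}

\begin{defi}
An \emph{alternating ray} is an orientation of a one-way infinite path in which infinitely many vertices have in-degree $2$. The dimaze $(D,B_0)$ \emph{contains an alternating comb} if $D$ contains an alternating ray together with a linkage from the set formed by its first vertex and its vertices of in-degree $2$, where each path of the linkage meets the ray only in its initial vertex. These paths are the \emph{teeth}.
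\end{defi}

It will be convenient to describe paths backwards. Let $p$ be an injective map from a subset of $V$ to $V$ such that each $p(v)$ is $v$ or an in-neighbour of $v$. The \emph{trace} of a vertex $s$ outside the image of $p$ is the sequence $s,p(s),p^2(s),\dots$, continued for as long as it is defined. By injectivity, no trace repeats a vertex, and distinct traces are disjoint. A finite trace, read in reverse, is a path that starts outside the domain of $p$ and ends in $s$.

\section{Dimazes and matroid axioms}

\subsection{The linkage theorem and (I3)}\label{sec:linkage}
Part (i) of the first lemma is the case of Pym's theorem that we need.

\begin{lem}\label{lem:linkage}
Let $\Pcal$ and $\Qcal$ be families of disjoint paths in a dimaze $(D,B_0)$ with $\Ter(\Pcal)\subseteq\Ter(\Qcal)$.
\begin{enumerate}
\item[\rm(i)] There is a family $\Wcal$ of disjoint paths in $V(\Pcal)\cup V(\Qcal)$ such that $\Ter(\Wcal)=\Ter(\Qcal)$ and $\Ini(\Pcal)\subseteq\Ini(\Wcal)\subseteq\Ini(\Pcal)\cup\Ini(\Qcal)$.
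\item[\rm(ii)] If $\Qcal$ is a linkage and $\Ini(\Qcal)\subsetneq\Ini(\Pcal)$, then $(D,B_0)$ contains an alternating comb.
\end{enumerate}
\end{lem}

\begin{proof}
Call $R\subseteq V(\Pcal)$ \emph{admissible} if it meets each $P\in\Pcal$ in a non-empty initial segment $Pc_P$, and $c_P$ is the last vertex of $R$ on some path $Q_P\in\Qcal$. The set $V(\Pcal)$ is admissible. So is the intersection of all admissible sets, because on each $P$ it agrees with one of them. Let $R$ be this least admissible set. Note that distinct paths $P$ have distinct paths $Q_P$.

(i) Suppose that $Q\in\Qcal$ meets $R$, and that its last vertex $q$ in $R$ lies on $P\in\Pcal$. Cutting $Pc_P$ back to $Pq$ leaves an admissible set, so $q=c_P$ and $Q=Q_P$. Hence we may take for $\Wcal$ the paths $Pc_PQ_P$ together with the paths of $\Qcal$ that avoid $R$.

(ii) We define paths $P_n\in\Pcal$, writing $c_n:=c_{P_n}$ and $Q_n:=Q_{P_n}$, such that $c_n\notin\Ini(\Qcal)$. For $P_0$ take a path that starts outside $\Ini(\Qcal)$; it then avoids $\Ini(\Qcal)$. Suppose that $P_n$ is given. As $Q_n$ starts in $\Ini(\Pcal)\subseteq R$, but not at $c_n$, there is a last vertex $q_{n+1}$ of $R$ on $Q_n$ before $c_n$. Let $P_{n+1}$ be the path of $\Pcal$ through $q_{n+1}$. Since $q_{n+1}$ is not the last vertex of $R$ on $Q_n$, it differs from $c_{n+1}$, and so precedes it on $P_{n+1}$. In particular $c_{n+1}\notin\Ini(\Pcal)$, and we can continue.

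The paths $P_n$ are distinct. Otherwise choose $m<n$ with $P_m=P_n$ and $n-m$ least, and cut $P_kc_k$ back to $P_kq_k$ for all $k$ with $m<k\le n$. This removes $c_m,\dots,c_{n-1}$ from $R$, so each of these $q_k$ becomes the last remaining vertex on $Q_{k-1}$. The result is a smaller admissible set, which is impossible.

Thus the non-trivial segments $q_nP_nc_n$ ($n\ge1$) are disjoint, lie in $R$ and avoid $c_0$. The paths $q_{n+1}Q_n$ ($n\geq0$) are also disjoint, and $q_{n+1}Q_n$ meets $R$ only in $q_{n+1}$ and $c_n$. Therefore
\[
c_0\xleftarrow{\;Q_0\;}q_1\xrightarrow{\;P_1\;}c_1\xleftarrow{\;Q_1\;}q_2\xrightarrow{\;P_2\;}c_2\xleftarrow{\;Q_2\;}\cdots
\]
is an alternating ray, and the paths $c_nQ_n$ are the teeth of a comb.
\end{proof}

\begin{cor}\label{cor:I3}
In a dimaze with no alternating comb, the maximal linkable sets are the sets linkable onto $B_0$, and the linkable sets satisfy (I3).
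\end{cor}

\begin{proof}
The first assertion follows from \eqref{eq:onto} and Lemma~\ref{lem:linkage}(ii). If $I$ and $I'$ are as in (I3), then $I'$ is linkable onto $B_0$. By Lemma~\ref{lem:linkage}(i), so is some $J$ with $I\subseteq J\subseteq I\cup I'$. As $J$ is maximal, $J\ne I$, and any $x\in J\sm I$ will do.
\end{proof}

\subsection{Waves and safe sets}\label{sec:waves}
In this subsection $D$ is any digraph and $B\subseteq V$ is any set of \emph{targets}. The \emph{boundary} $\partial Z$ of $Z\subseteq V$ is the set of vertices of $Z$ that are targets or have an out-neighbour outside $Z$.

\begin{defi}
Let $A,F\subseteq V$. A set $Z\subseteq V$ is an \emph{$F$-wave from $A$} if there is a family $\Wcal$ of disjoint paths in $Z\sm F$, called a \emph{witness}, with
\[
\Ini(\Wcal)\subseteq A\qquad\text{and}\qquad\Ter(\Wcal)=\partial Z\sm F.
\]
The set $F$ is \emph{safe for $A$} if $\Ini(\Wcal)=A\cap Z$ for every such $Z$ and $\Wcal$.
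\end{defi}

One should think of $F$ as deleted, and of safety as Hall's condition for linking $A$ to $B$ after the deletion. Taking $Z=F$ and $\Wcal=\emptyset$ shows that a set which is safe for $A$ is disjoint from $A$.

\begin{lem}\label{lem:union}
Let $i$ range over a well-ordered set, and let $F_j\subseteq F_i$ for $j<i$. For each $i$, let $Z_i$ be an $F_i$-wave from $A\cup\bigcup_{j<i}Z_j$ with witness $\Wcal_i$. Then there is a family of disjoint paths in $\bigcup_iV(\Wcal_i)$ that start in $A$ and whose set of terminal vertices is $\partial(\bigcup_iZ_i)\sm\bigcup_iF_i$.
\end{lem}

\begin{proof}
For $v\in\bigcup_iZ_i$ let $i(v)$ be the least $i$ with $v\in Z_i$, and call $v$ \emph{active} if it lies on $\Wcal_{i(v)}$. An active vertex $v\notin A$ is not an initial vertex of $\Wcal_{i(v)}$; let $p(v)$ be its predecessor there. Then $i(p(v))\le i(v)$, and
\begin{equation}\label{eq:leave}
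\text{if $p(v)\in Z_j$ and $j<i(v)$, then $p(v)\in\Ter(\Wcal_j)$.}
\end{equation}
Indeed, $v\notin Z_j$ gives $p(v)\in\partial Z_j$, and $p(v)\notin F_{i(v)}\supseteq F_j$. It follows that $p(v)$ is active. It also follows that $p$ is injective: if $p(u)=p(v)$, then \eqref{eq:leave} with $j=i(u)$ rules out $i(u)<i(v)$, so by symmetry $i(u)=i(v)$, and hence $u=v$.

A vertex $s\in\partial(\bigcup_iZ_i)\sm\bigcup_iF_i$ is in $\Ter(\Wcal_i)$ whenever it is in $Z_i$. So it is active and not in the image of $p$. Along its trace $i(\cdot)$ never increases, and while $i(\cdot)$ is constant the trace runs back along a single path. The trace is therefore finite, and its last vertex is in $A$. These traces give the required paths.
\end{proof}

In particular, every union of $F$-waves from $A$ is an $F$-wave from $A$. So there is a largest one, which we denote by $\cl A_F$, or by $\cl A$ if $F=\emptyset$. It contains $A\cup F$, since this set is an $F$-wave witnessed by trivial paths.

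\begin{lem}\label{lem:augment}
Let $F$ be safe for $A$, let $Z\subseteq V$ and let $s\in V$. Suppose that $\Wcal$ is a family of disjoint paths in $Z\sm F$ with $\Ini(\Wcal)\subsetneq A\cap Z$ and $\Ter(\Wcal)=\partial Z\sm(F+s)$. Then $s\in\partial Z\sm F$, and $Z$ is an $F$-wave from $A$.
\end{lem}

\begin{proof}
If $s\notin\partial Z\sm F$, then $\Wcal$ is a witness contradicting the safety of $F$. So $\partial Z\sm F=\Ter(\Wcal)+s$. After shortening one path if necessary, we may assume that some $a\in A\cap Z$ does not lie on $\Wcal$; note that $a\notin F$.

For $v\in Z\sm(A\cup F)$, let $p(v)$ be the predecessor of $v$ on $\Wcal$ if $v$ lies on $\Wcal$, and $p(v):=v$ otherwise. The map $p$ is injective, and its image lies in $Z\sm F$ and avoids $\Ter(\Wcal)+a$. Its traces are finite. This remains true of any injective map obtained by changing finitely many values, because traces do not repeat vertices. Write $u\rightsquigarrow p(v)$ whenever $p(v)$ is defined and $v\in N^+(u)+u$. Let $R$ be the set of vertices reachable from $a$ by such steps, including $a$.

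Suppose that $s\notin R$. Then $R\subseteq Z\sm(F\cup\partial Z)$. Hence the set $U$ consisting of $R$ and its out-neighbours lies in $Z$, and $\partial U\cap R=\emptyset$. The restriction of $p$ to $U\sm(A\cup F)$ takes its values in $R-a$. Under this restriction, the traces of the vertices in $\partial U\sm F$ witness that $U$ is an $F$-wave from $A$. They avoid $a\in A\cap U$, contrary to the safety of $F$.

So there are distinct vertices $a=u_0\rightsquigarrow\dots\rightsquigarrow u_n=s$, where $u_k=p(v_k)$ and $v_k\in N^+(u_{k-1})+u_{k-1}$. Redefine $p(v_k):=u_{k-1}$ for $1\le k\le n$. The new map is injective, and its image lies in $Z\sm F$ and avoids $\Ter(\Wcal)+s$. The traces of the vertices in $\Ter(\Wcal)+s$ now witness that $Z$ is an $F$-wave from $A$.
\end{proof}

\begin{cor}\label{cor:vertex}
Let $F$ be safe for $A$, let $Z:=\cl A_F$ and let $v\notin F$.
\begin{enumerate}
\item[\rm(i)] If $F+v$ is not safe for $A$, then $v\in Z$.
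\item[\rm(ii)] If $F+v$ is safe for $A$, then $Z\subseteq\cl A_{F+v}$ and $v\notin\partial Z$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Apply Lemma~\ref{lem:augment}, with $s=v$, to an $(F+v)$-wave and a witness which show that $F+v$ is not safe. This wave is then an $F$-wave containing $v$.

(ii) Take a witness for $Z$. If it avoids $v$, both assertions are immediate. Otherwise remove its path through $v$, and let $s$ be the terminal vertex of that path. By Lemma~\ref{lem:augment}, applied to $F+v$, the set $Z$ is an $(F+v)$-wave and $s\ne v$. Thus $v$ is not a terminal vertex of the witness, so $v\notin\partial Z$.
\end{proof}

\begin{cor}\label{cor:start}
Let $Z:=\cl A$ and $S:=\partial Z$. Then $\emptyset$ is safe for $S$, and so is $\{v\}$ for every $v\notin Z$.
\end{cor}

\begin{proof}
Let $U$ be a $\emptyset$-wave from $S$ with witness $\Wcal$. By Lemma~\ref{lem:union}, $Z\cup U$ is a $\emptyset$-wave from $A$, so $U\subseteq Z$. Hence $\Ini(\Wcal)\subseteq S\cap U\subseteq\partial U=\Ter(\Wcal)$. All paths of $\Wcal$ are therefore trivial, and $\Ini(\Wcal)=S\cap U$. So $\emptyset$ is safe for $S$. We have also shown that $\cl S\subseteq Z$, and Corollary~\ref{cor:vertex}(i) gives the second assertion.
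\end{proof}

We can now add a whole path to a safe set.

\begin{lem}\label{lem:path}
If $E$ is safe for $A$ and $a\in A$, then there is a path $P$ from $a$ to $B$, disjoint from $E$, such that $E\cup P$ is safe for $A-a$.
\end{lem}

\begin{proof}
By hypothesis, no $E$-wave from $A-a$ contains $a$, and $E$ is safe for $A-a$. From now on, waves and safety refer to $A-a$, and $Y_F:=\cl{A-a}_F$.

By Zorn's lemma there is a maximal set $T\subseteq V\sm E$ such that each of its vertices can be reached from $a$ by a path in $T$, and all members of
\[
\Fcal:=\{E\cup T': T'\subseteq T\text{ finite}\}
\]
are safe. If $T$ meets $B$ we are done, so suppose that it does not. The set $Y:=\bigcup_{F\in\Fcal}Y_F$ contains $E\cup T$. If $v\notin E\cup T$ is $a$ or an out-neighbour of a vertex of $T$, then by maximality $F+v$ is unsafe for some $F\in\Fcal$, and $v\in Y$ by Corollary~\ref{cor:vertex}(i). Hence $a\in Y$ and $\partial Y\cap T=\emptyset$. We obtain a contradiction by showing that $Y$ is an $E$-wave.

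By Corollary~\ref{cor:vertex}(ii), the sets $Y_F$ increase with $F\in\Fcal$, and $\partial Y_F\cap T\subseteq F$. Put
\[
K:=\{t\in T:\text{there is no $F\in\Fcal$ with } N^+(t)\subseteq Y_F\}.
\]
Then $K\cap Y_F\subseteq\partial Y_F\cap T\subseteq F$, so the witnesses for $Y_F$ avoid $E\cup K$.

Given any $F_0\in\Fcal$, choose $F_0\subseteq F_1\subseteq\cdots$ in $\Fcal$ such that $N^+(t)\subseteq Y_{F_{n+1}}$ for each of the finitely many $t\in F_n\sm(E\cup K)$. None of these vertices $t$ is in the boundary of $Z:=\bigcup_nY_{F_n}$. Since also $E\cup(K\cap Z)\subseteq\bigcup_nF_n$, we have
\[
\partial Z\sm\textstyle\bigcup_nF_n=\partial Z\sm(E\cup K).
\]
So Lemma~\ref{lem:union} shows that $Z$ is an $(E\cup K)$-wave, with $Y_{F_0}\subseteq Z\subseteq Y$. As $F_0$ was arbitrary, $Y$ is a union of $(E\cup K)$-waves, and hence is one itself. Since $\partial Y\cap K=\emptyset$, the same witness shows that $Y$ is an $E$-wave.
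\end{proof}

\subsection{Back and forth, and the proof of (IM)}\label{sec:IM}
We return to a dimaze $(D,B_0)$, with $B_0$ as the set of targets. The next lemma takes the place of the Aharoni--Berger theorem.

\begin{lem}\label{lem:boundary}
If $(D,B_0)$ contains no alternating comb, then $S:=\partial\cl X$ is linkable for every $X\subseteq V$.
\end{lem}

\begin{proof}
Let $D^*$ be $D$ with all edges reversed, and take $S$ as its set of targets. In $D^*$, let $Z^*$ be the largest $\emptyset$-wave from $B_0$, and let $S^*$ be its boundary. Reversing a witness gives a linkage $\Lcal$ of $(D,B_0)$ from $S^*$ that lies in $Z^*$. By the definition of the boundary,
\begin{equation}\label{eq:first}
\text{if a path of $D$ from $S$ meets $Z^*$, its first vertex in $Z^*$ is in $S^*$.}
\end{equation}
If $S\subseteq Z^*$, then $S\subseteq S^*$ and we are done. Suppose that there is an $x_0\in S\sm Z^*$. By Corollary~\ref{cor:start}, $\emptyset$ is safe for $S$ in $D$, and $\{x_0\}$ is safe for $S^*$ in $D^*$.

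Starting from these two safe sets, we apply Lemma~\ref{lem:path} alternately in $D$ and in $D^*$. For $n=0,1,\dots$ we choose as follows.
\begin{itemize}
\item Take a path $P_n$ of $D$ from $x_n$ to $B_0$, disjoint from $P_0,\dots,P_{n-1}$, such that $P_0\cup\dots\cup P_n$ is safe for $S\sm\{x_0,\dots,x_n\}$ in $D$. Let $y_n$ be its first vertex in $Z^*\supseteq B_0$. Then $y_n\in S^*\sm\{y_0,\dots,y_{n-1}\}$.
\item Take a path $Q_n$ of $D$ from $S$ to $y_n$, disjoint from $x_0,Q_0,\dots,Q_{n-1}$, such that $\{x_0\}\cup Q_0\cup\dots\cup Q_n$ is safe for $S^*\sm\{y_0,\dots,y_n\}$ in $D^*$. Let $x_{n+1}$ be its initial vertex. Then $x_{n+1}\in S\sm\{x_0,\dots,x_n\}$.
\end{itemize}
By safety and disjointness, $Q_n$ avoids $S^*-y_n$. So by \eqref{eq:first} it meets $Z^*$ only in $y_n$, as does $P_ny_n$. Prolong both paths by the path of $\Lcal$ that starts at $y_n$. This gives linkages from $\{x_0,x_1,\dots\}$ and from $\{x_1,x_2,\dots\}$ with the same terminal vertices. By Lemma~\ref{lem:linkage}(ii) there is an alternating comb, a contradiction.
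\end{proof}

\begin{lem}\label{lem:IM}
If $(D,B_0)$ contains no alternating comb, then its linkable sets satisfy (IM).
\end{lem}

\begin{proof}
Let $I\subseteq X\subseteq V$ with $I$ linkable, and put $Z:=\cl X\supseteq X$ and $S:=\partial Z$. By Lemma~\ref{lem:boundary} there is a linkage $\Lcal$ from $S$. Every path from $Z$ to $B_0$ meets $S$, and stays in $Z$ up to its first vertex in $S$. In particular, the paths of $\Lcal$, being disjoint, meet $Z$ only in their initial vertices.

Stop each path of a linkage from $I$ at its first vertex in $S$, and apply Lemma~\ref{lem:linkage}(i) to these paths and a witness for $Z$. We obtain disjoint paths in $Z$ from a set $J$ onto $S$, where $I\subseteq J\subseteq X$. Prolonging them along $\Lcal$ gives a linkage $\Qcal$ from $J$ with $\Ter(\Qcal)=\Ter(\Lcal)$.

Suppose that some $J'$ with $J\subsetneq J'\subseteq X$ is linkable. Stop each path of a linkage from $J'$ at its first vertex in $S$, and prolong it along $\Lcal$. This gives a linkage $\Pcal$ from $J'$ with $\Ter(\Pcal)\subseteq\Ter(\Qcal)$, and Lemma~\ref{lem:linkage}(ii) yields an alternating comb. Hence $J$ is a maximal linkable subset of $X$.
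\end{proof}

\begin{mainthm}\label{thm:main}
The sets linkable onto the exits of a dimaze are the bases of a matroid if and only if the dimaze contains no alternating comb. In that case a set is independent in this matroid if and only if it is linkable.
\end{mainthm}

\begin{proof}
If there is no alternating comb, then by Corollary~\ref{cor:I3} and Lemma~\ref{lem:IM} the linkable sets are the independent sets of a matroid, whose bases are the sets linkable onto $B_0$.

Conversely, suppose that there is an alternating comb. Let $c_1,c_2,\dots$ be the vertices of in-degree $2$ of its ray, in order, and let the tooth at $c_n$ end in $y_n$. Between $c_n$ and $c_{n+1}$ the ray has a vertex $q_n$ from which it is directed towards both. Put
\[
J:=\{q_n:n\ge1\}\cup\bigl(B_0\sm\{y_n:n\ge1\}\bigr).
\]
Sending each $q_n$ through $c_n$ to $y_n$, and using trivial paths at the other exits, links $J$ onto $B_0$. Sending each $q_n$ through $c_{n+1}$ to $y_{n+1}$ instead links $J+y_1$ onto $B_0$. As $y_1\notin J$, the sets $J$ and $J+y_1$ cannot both be bases of a matroid.
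\end{proof}

The last paragraph shows that a comb gives a non-maximal linkable set that is linkable onto $B_0$. We therefore also recover the other main result of \cite{ALM}.

\begin{cor}
If every set linkable onto the exits of a dimaze is a maximal linkable set, then the linkable sets are the independent sets of a matroid.
\end{cor}

\end{document}
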